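# How spacetime curvature enters the Sweet-Parker model

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether gravity modifies Sweet-Parker reconnection has been debated on the basis of finite-difference estimates. The current view is that a diffusion layer much shorter than the gravitational radius is unaffected. We derive the thin-layer equations of resistive magnetohydrodynamics in curved spacetime and obtain from them an exact Sweet-Parker law, valid at any magnetization, in which two curvature components of the sheet appear explicitly. The tidal component multiplies the enthalpy excess of the sheet over its surroundings. For an isothermal plasma this amplifies it by the inverse square of the sound speed, so the relevant length is the pressure scale height. The law contains one profile factor, which we bound sharply for inflows that grow at most linearly and do not pile up flux. It follows that such a steady isothermal sheet, crossing a Keplerian orbit of a Kerr black hole vertically, cannot have a half-length above 2.33 scale heights, even when this is far below the gravitational radius. For an ultrarelativistic plasma we also show that gravity acts on a sheet of any length exactly as a nonuniform resistivity acts in flat spacetime.

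## 1 Introduction

Magnetic reconnection near black holes is invoked to explain flares and to extract rotational energy [1]. Its simplest description is the model of Sweet and Parker [2,3], whose special relativistic (SR) form is due to Lyubarsky [4].

Asenjo and Comisso [5] carried the model into general relativity (GR) and found corrections that remain finite for an arbitrarily small sheet. Their method was later extended to collisionless plasmas and to Petschek layers [6,7]. Shen [8] traced those corrections to the use of coordinate distances in place of proper ones. Ref. [8] concluded that curvature leaves the model unchanged whenever the half-length $L$ of the sheet is small compared with the gravitational radius $r_g$, and that only the motion of the observer matters.

Recently Willard and Liu [9] gave a covariant definition of the reconnection rate and studied a static, spherically symmetric source. They found corrections of relative size $r_g\Delta y^2/r^3$, produced in a force-free region of size $\Delta y$ upstream. For the dissipation region they accept the conclusion of Ref. [8].

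Two questions remain. First, finite differences cannot fix the coefficient of a curvature term. Second, the tidal term in the momentum equation is proportional to the enthalpy, while the driving term is proportional to the magnetic energy. A small $L/r_g$ therefore does not by itself make the tidal term negligible.

In this work we replace finite differences by exact identities of the thin-layer equations. The results are:

- a Sweet-Parker law with explicit curvature terms (Theorem 1), which closes further for smooth layers (Theorem 4);
- an upper bound on the rate and a maximal length for steady sheets (Corollary 3), evaluated for every Kerr spin;
- an exact map from curved to flat spacetime for sheets of any length in an ultrarelativistic plasma (Theorem 6).

They confirm Ref. [8] for a plasma of strictly uniform enthalpy and give the size of the correction there. They show that its conclusion fails for a compressible plasma.

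Several ideas come from nonrelativistic work. Expansion about the neutral point goes back to Priest and Cowley [10] and Biskamp [11]. The flat, incompressible layer equations were studied by Uzdensky and Kulsrud [12,13]. The closest precursor of Theorem 1 is the local analysis of Malyshkin, Linde and Kulsrud [14], which is also flat and incompressible. Our comparison profile is that of Sonnerup and Priest [15]. Newtonian gravity along a compressible sheet was studied numerically in Ref. [16].

Sect. 2 recalls the model. Sect. 3 contains the general results, Sect. 4 applies them to black holes, and Sect. 5 summarizes. We use $G=M=c=1$, so that $r_g=1$, and Heaviside-Lorentz units.

## 2 Recap of the Sweet-Parker model

A sheet of half-length $L$ along $x$ and half-thickness $\delta\ll L$ along $y$ separates antiparallel fields of strength $b_0$. Its center $X$ is both a magnetic null and a stagnation point. Let $\eta$ be the uniform resistivity, $w_0$ the upstream enthalpy density and $v_{\rm in}$ the inflow speed. Define

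$$
\sigma=\frac{b_0^2}{w_0},\qquad v_A=\sqrt{\frac{\sigma}{1+\sigma}},\qquad S=\frac{Lv_A}{\eta},\qquad R=\frac{v_{\rm in}}{v_A}. \tag{2.1}
$$

Ref. [8] arranges the calculation in seven steps: Faraday's law, the absence of monopoles, Ohm's law, Ampère's law, mass conservation, force balance across the sheet, and force balance along it. Each derivative is replaced by a difference over $L$ or $\delta$. The outcome is

$$
v_{\rm out}\simeq v_A,\qquad R\simeq S^{-1/2}. \tag{2.2}
$$

The sixth step shows that the pressure at $X$ exceeds the upstream pressure by $b_0^2/2$. In a compressible plasma the sheet therefore has a different enthalpy from its surroundings. This difference may be negligible for the inertia of the sheet and still control its weight.

## 3 Sweet-Parker layer in GR: general discussions

### 3.1 Basic setups

The equations of resistive magnetohydrodynamics are

$$
\begin{gathered}
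\nabla_\mu(nu^\mu)=0,\qquad \nabla_\mu(wu^\mu u^\nu+pg^{\mu\nu})=F^{\nu\mu}J_\mu-Q^\nu,\\
F^{\mu\nu}u_\nu=\eta(J^\mu+J_\nu u^\nu u^\mu),\qquad \nabla_\nu F^{\mu\nu}=J^\mu,\qquad dF=0 .
\end{gathered}\tag{3.1}
$$

Here $n$ is the number density, $w$ the enthalpy density and $p$ the pressure. We write $m=w/n$.

The vector $Q^\nu$ carries away the Joule heat. As in Ref. [8], we use only the spatial components of the second equation in the laboratory frame. We treat two choices together, labeled by $\zeta$:

- $\zeta=0$: the spatial components of $Q^\nu$ vanish in the laboratory, as in Ref. [8].
- $\zeta=1$: the heat is radiated isotropically in the plasma frame, so $Q^\nu=\eta J^2u^\nu$.

Let the spacetime have two commuting Killing vectors. The timelike one, $\partial_t$, defines the laboratory, and $\partial_z$ points along the current. The sheet sweeps out a hypersurface invariant under both. We assume that its induced metric is diagonal. With $y$ the proper distance from the sheet,

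$$
ds^2=-\alpha(x)^2dt^2+dx^2+h(x)^2dz^2+dy^2+O(y). \tag{3.2}
$$

The $O(y)$ terms may include cross terms, so the spacetime need not be static.

We take

$$
F=dz\wedge d\big(\psi(x,y)+Et\big),\qquad u^\mu\partial_\mu=u^t\partial_t+u\,\partial_x+v\,\partial_y, \tag{3.3}
$$

with $E$ constant. Then $dF=0$ holds identically. The thin-layer ordering is

$$
y,\ v,\ \psi,\ E=O(\epsilon),\qquad \eta=O(\epsilon^2),\qquad \epsilon\to0,
$$

with $x,u,n,w,p$ and the geometry of order one. No assumption is made on $L/r_g$ or on $\sigma$.

Under this ordering $u^t=\gamma/\alpha+O(\epsilon)$, where $\gamma=\sqrt{1+u^2}$. Maxwell's equations give $J^z=\psi_{yy}/h^2+O(1)$, which is of order $1/\epsilon$, together with $J^t,J^x=O(1)$ and $J^y=O(\epsilon)$. Put

$$
B=\psi_y/h,\qquad J=\partial_yB,\qquad \dot f=u\,\partial_xf+v\,\partial_yf .
$$

The Lorentz force is $-BJ$ along $y$ and $-J\psi_x/h$ along $x$. The leading terms of (3.1) are then

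$$
\partial_x(\alpha hnu)+\partial_y(\alpha hnv)=0, \tag{3.4}
$$

$$
E\gamma/\alpha+\dot\psi=\eta hJ, \tag{3.5}
$$

$$
p+B^2/2=P(x), \tag{3.6}
$$

$$
n\,(mu)^{\displaystyle\cdot}+w\gamma^2\frac{\alpha'}{\alpha}+\partial_xp=-\frac{J\psi_x}{h}-\zeta\eta J^2u . \tag{3.7}
$$

The term containing $\alpha'$ is $-\tfrac12wu^\mu u^\nu\partial_xg_{\mu\nu}$. The $O(y)$ terms of the metric change each equation by a relative amount $O(\epsilon)$. This includes gravity normal to the sheet, which is $O(1)$ in an equation whose leading terms are $O(1/\epsilon)$. The $z$ momentum equation and the other components of Ohm's law have no terms at leading order.

We call (3.4)–(3.7) the *layer equations*. All the theorems below are exact statements about them.

A *symmetric layer* is a solution with the following properties.

- The functions $\alpha$ and $h$ are even. The fields $\psi,n,w,p$ are even in $x$ and $y$. The velocity $u$ is odd in $x$ and even in $y$, and $v$ has the opposite parities.
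- The fields $u,v,B,n,w$ are $C^1$, with $n,w>0$ and $p\ge0$. The functions $\psi(x,0)$, $J(x,0)$ and $P(x)$ are $C^2$.
- As $y\to\infty$, the fields $B,p,w$ tend to $B_\infty(x),p_\infty(x),w_\infty(x)$, and the plasma is in equilibrium along the field: $p_\infty'=-w_\infty\alpha'/\alpha$.
- At $X=(0,0)$, the current $j=J$ and the strain rate $\kappa=\partial_xu$ are positive.

Rescaling $t$ and $z$, we write

$$
\alpha=1+\tfrac12\mathcal Ex^2+\dots,\qquad h=1-\tfrac12Kx^2+\dots \tag{3.8}
$$

The numbers $\mathcal E$ and $K$ are the components $R_{txtx}$ and $R_{xzxz}$ of the intrinsic curvature of the sheet at $X$. Suppose that $X$ falls freely and that the reflection in $x$ extends to the spacetime. Then the extrinsic curvature components along $tt$ and $tx$ vanish at $X$, and the Gauss equation shows that $\mathcal E$ is the tidal component of the spacetime Riemann tensor. Positive $\mathcal E$ means compression along the outflow.

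We define three lengths by

$$
B_\infty^2=b_0^2\Big(1-\frac{x^2}{L^2}+\dots\Big),\quad J(x,0)=j\Big(1-\frac{x^2}{\ell^2}+\dots\Big),\quad J(0,y)=j\Big(1-\frac{y^2}{\delta^2}+\dots\Big). \tag{3.9}
$$

Thus $L$ and $\ell$ are the half-lengths measured by the upstream field and by the current. The coefficients $L^{-2}$ and $\ell^{-2}$ may be any real numbers.

Finally, let $w_X$ be the enthalpy density at $X$, let $w_0=w_\infty(0)$, and put

$$
s=\Big(\frac{j\delta}{b_0}\Big)^2,\qquad D=\frac{w_X-w_0}{b_0^2},\qquad v_{\rm in}=\frac{E}{b_0},\qquad u_{\rm out}=\kappa L . \tag{3.10}
$$

The *profile factor* $s$ equals 1 for the Harris profile $B=b_0\tanh(y/\delta)$. The quantity $u_{\rm out}$ is the outflow four-velocity extrapolated linearly to $x=L$.

### 3.2 Calculations at the reconnection point

**Theorem 1.** *For any equation of state, every symmetric layer satisfies*

$$
\delta^2=\eta/\kappa,\qquad v_{\rm in}^2=s\eta\kappa, \tag{3.11}
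$$

$$
\Big[w_X+\big(\zeta-\tfrac12\big)s\,b_0^2\Big]\kappa^2=b_0^2\Big[\frac1{L^2}+\frac s{\ell^2}-D\,\mathcal E-\frac s2(\mathcal E-K)\Big]. \tag{3.12}
$$

*In particular, when $L^{-2}>0$,*

$$
R=S^{-1/2}\,\big(s\,u_{\rm out}/v_A\big)^{1/2}. \tag{3.13}
$$

*Proof.* We follow the seven steps.

- **First,** Faraday's law makes $E$ constant. Eq. (3.5) at $X$ gives $E=\eta j$.

- **Second,** the absence of monopoles is expressed by the flux function. On the midplane write $\psi_x=cx+o(x)$.

- **Third,** Ohm's law on the midplane reads $E\gamma/\alpha+u\psi_x=\eta hJ$. There $\gamma/\alpha=1+\tfrac12(\kappa^2-\mathcal E)x^2+o(x^2)$, so the $x^2$ terms give

$$
-\frac{\kappa c}{E}=\frac1{\ell^2}+\frac{\kappa^2-\mathcal E+K}{2}. \tag{3.14}
$$

- **Fourth,** on the axis $x=0$ Ampère's law gives $J=B'$. With $V(y)=-v(0,y)$, Ohm's law becomes

$$
\eta B'=E-VB . \tag{3.15}
$$

- **Fifth,** mass conservation (3.4) at $X$ gives $V'(0)=\kappa$. Hence (3.15) gives $\eta J=E-\kappa jy^2+o(y^2)$, that is, $\delta^2=\eta/\kappa$. It follows that $\eta j^2/\kappa=sb_0^2$ and $v_{\rm in}^2=\eta^2j^2/b_0^2=s\eta\kappa$.

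- **Sixth,** since $B(x,0)=0$, Eq. (3.6) gives $p(x,0)=P=p_\infty+B_\infty^2/2$. Upstream equilibrium then gives

$$
P''(0)=-w_0\mathcal E-b_0^2/L^2 . \tag{3.16}
$$

- **Seventh,** the terms of (3.7) linear in $x$ on the midplane give

$$
w_X(\kappa^2+\mathcal E)+P''(0)=-jc-\zeta\eta j^2\kappa . \tag{3.17}
$$

By the fifth step, $-jc=sb_0^2(-\kappa c/E)$ and $\eta j^2\kappa=sb_0^2\kappa^2$. Inserting (3.14) and (3.16) into (3.17) yields (3.12). Eq. (3.13) is (3.11) rewritten with the definitions (2.1). ∎

Curvature enters (3.12) in two ways. The term $\tfrac s2(\mathcal E-K)$ comes from the variation of the local electric field $E/(\alpha h)$ along the sheet. Its relative size is the curvature times $L^2$, as the equivalence principle suggests.

The term $D\mathcal E$ is the buoyancy of the sheet in the tidal field, and $D$ need not be of order one. Consider an *isothermal* plasma with constant sound speed $c_s$:

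$$
w=(1+c_s^{-2})\,p,\qquad n\propto p^{1/(1+c_s^2)} .
$$

For $\mathcal E>0$ the upstream pressure is $p_\infty\propto1-x^2/(2H^2)+\dots$, and

$$
D=\frac{1+c_s^{-2}}2,\qquad H^{-2}=(1+c_s^{-2})\,\mathcal E,\qquad D\,\mathcal EL^2=\frac{L^2}{2H^2}. \tag{3.18}
$$

The correction is therefore of order one at $L\sim H$. This remains true for weak fields, where $w_X-w_0\ll w_0$ and the flow across the sheet is nearly incompressible. A heated sheet that is lighter than its surroundings has $D<0$, and the sign of the effect is reversed.

### 3.3 Bounds on the rate and on the length

We call the inflow *regular* if

$$
V(y)\le\kappa y,\qquad B(0,y)\le b_0\qquad\text{for all }y\ge0 . \tag{3.19}
$$

The first condition holds whenever the inflow speed is concave in $y$. The second excludes flux pile-up. Both hold for the Harris profile, for which $V=(\eta/\delta)\tanh(y/\delta)$.

Dawson's integral $\operatorname{daw}(t)=e^{-t^2}\int_0^te^{t'^2}dt'$ increases up to $t_*=0.92413\ldots$, where it attains its maximum $1/(2t_*)=0.54104\ldots$ [17].

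**Lemma 2.** *A regular inflow has*

$$
s\le s_*=2t_*^2=1.708\ldots
$$

*Every $s\in(0,s_*)$ occurs for a smooth regular solution of (3.15).*

*Proof.* Solving (3.15) with $B(0)=0$ and using $V\le\kappa y$, we find

$$
B(y)=j\int_0^y\exp\Big(-\frac1\eta\int_{y'}^yV\Big)dy'\ \ge\ \sqrt2\,j\delta\,\operatorname{daw}\Big(\frac{y}{\sqrt2\,\delta}\Big).
$$

At $y=\sqrt2\,t_*\delta$ this gives $b_0\ge j\delta/(\sqrt2\,t_*)$, which is the bound.

For the converse, choose $0<y_1<\sqrt2\,t_*\delta$ and take $V=\kappa\min(y,y_1)$. On $[0,y_1]$ the field is the Dawson profile, and $B'>0$ there. Hence $B(y_1)<E/(\kappa y_1)$. Beyond $y_1$ the field rises exponentially to $b_0=E/(\kappa y_1)$, so $s=y_1^2/\delta^2$. Smoothing $V$ from below in a small neighborhood of $y_1$ preserves (3.19) and the value of $s$. ∎

**Corollary 3.** *Consider a symmetric layer with regular inflow, $\mathcal E\ge K$, and $w_X\ge2p_X$ (the dominant energy condition). Suppose that it has half-length at least $\Lambda$, in the sense that $L^{-2},\ell^{-2}\le\Lambda^{-2}$. Then*

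$$
v_{\rm in}^4\le\frac{s_*^2\,\eta^2\,b_0^2}{w_X-s_*b_0^2/2}\Big[\frac{1+s_*}{\Lambda^2}-D\,\mathcal E\Big]. \tag{3.20}
$$

*No such layer exists if $D\mathcal E\Lambda^2\ge1+s_*$. For an isothermal plasma with $\mathcal E>0$, existence requires*

$$
\Lambda<\sqrt{2(1+s_*)}\;H<2.33\,H . \tag{3.21}
$$

*Proof.* We have $w_X\ge2p_X\ge b_0^2$ and $s\le s_*<2$. The bracket on the left of (3.12) is therefore at least $w_X-s_*b_0^2/2>0$. The bracket on the right is at most $(1+s_*)\Lambda^{-2}-D\mathcal E$. Now use $v_{\rm in}^4=s^2\eta^2\kappa^2>0$ and (3.18). ∎

The corollary survives a shear viscosity $\mu$ of the same order as $\eta$. To first order in $u$, viscosity adds $\partial_y(\mu\,\partial_yu)$ to the right side of (3.7). It therefore adds $\mu\,\partial_x\partial_y^2u|_X$ to the right side of (3.12). This term is nonpositive whenever the outflow is fastest on the midplane.

### 3.4 Smooth layers

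Theorem 1 assumes little regularity across the midplane. This matters because the zero-viscosity limit can be nonanalytic there [12,13]. If the layer is smooth, $\ell$ is no longer independent.

In this subsection $n$ and $w$ are smooth positive functions of $p$. We write $w_p$ and $m_p$ for derivatives with respect to $p$ at $X$. Define $\nu$ by

$$
U(y):=\partial_xu(0,y)=\kappa\,(1-\nu y^2/\delta^2+\dots).
$$

**Theorem 4.** *A smooth symmetric layer satisfies*

$$
\frac4{\ell^2}=(w_p+1)\,\mathcal E+\big[w_p-1-2nm_p+2\zeta(2+\nu)\big]\kappa^2 . \tag{3.22}
$$

*For an isothermal plasma with $\zeta=0$ this gives*

$$
u_{\rm out}^2=\frac{\sigma}{1+\lambda\sigma}\Big[1-\Big(\lambda\mathcal E-\frac s2K\Big)L^2\Big],\qquad \lambda=\frac12+\frac{2-s}{4c_s^2}. \tag{3.23}
$$

*For $\zeta=1$, the denominator becomes $1+(\lambda-s\nu/2)\sigma$ and the curvature factor is unchanged.*

*For the closure of Ref. [8], with uniform $n$ and $w$ and with $\zeta=0$,*

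$$
u_{\rm out}^2=\frac{\sigma}{1-s\sigma/4}\Big[1-\frac s4(\mathcal E-2K)L^2\Big]. \tag{3.24}
$$

*Proof.* Put $\varphi(y)=\psi_{xx}(0,y)=c+c_2y^2+\dots$. By (3.6), $p_{xx}=P''-B\varphi'-KB^2$ on the axis $x=0$. Differentiating (3.7) in $x$ on that axis gives

$$
wU^2-nV(mU)'+w\mathcal E+P''-KB^2+\zeta\eta B'^2U=B\varphi'-B'\varphi . \tag{3.25}
$$

We compare the $y^2$ terms, using

$$
p=p_X-\tfrac12j^2y^2+\dots,\qquad V=\kappa y+\dots,\qquad B'=j(1-y^2/\delta^2+\dots).
$$

The contributions of $\nu$ to the first two terms of (3.25) are $-2w_X\kappa^2\nu/\delta^2$ and $+2w_X\kappa^2\nu/\delta^2$, so they cancel. After division by $j^2$, what remains is

$$
-\frac{w_p}2(\kappa^2+\mathcal E)+nm_p\kappa^2-K-\zeta(2+\nu)\kappa^2=\frac{c_2}{j}+\frac{c}{j\delta^2}.
$$

Since $\psi_{yy}=hJ$, we have $c_2/j=-\ell^{-2}-K/2$. Also $c/(j\delta^2)=\kappa c/E$, which is given by (3.14). Substitution yields (3.22).

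An isothermal plasma has $w_p=1+c_s^{-2}$ and $nm_p=1$. The uniform plasma has $w_p=m_p=D=0$. Inserting (3.22) into (3.12), with $w_X=w_0+Db_0^2$, gives the remaining formulas. ∎

In flat spacetime with uniform $n,w$ and $\sigma\to0$, we recover $u_{\rm out}=v_A$. The reconnected field gradient $c$ then vanishes in units of $j\delta^2/L^2$, which is the result of Priest and Cowley [10]. For a regular inflow the rate obeys $R=s^{1/2}S^{-1/2}\le1.307\,S^{-1/2}$.

The next statement shows that expanding further about the inflow axis cannot determine $s$.

**Proposition 5.** *Let $B(y)$ be smooth, odd and positive for $y>0$, with $B'(0)>0$ and $B'''(0)<0$. Let it approach $b_0$ exponentially, together with all its derivatives. Choose $P(0)>\sup B^2/2$. Then the layer equations have a unique solution as formal power series*

$$
\psi=\sum_N\psi_N(y)x^{2N},\quad v=\sum_Nv_N(y)x^{2N},\quad u=\sum_Nu_N(y)x^{2N+1},\quad P=\sum_NP_Nx^{2N},
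$$

*with $\psi_0=\int_0^yB$ and smooth coefficients of the required parity. The upstream equilibrium condition holds order by order.*

*Proof.* Set $j=B'(0)$ and $E=\eta j$. Eq. (3.15) gives the smooth odd function $v_0=(\eta B'-E)/B$, and $\kappa=-v_0'(0)>0$.

Suppose that $\psi_M,v_M,P_M$ are known for $M<N$. Eq. (3.4) determines $u_0,\dots,u_{N-1}$ algebraically. Eq. (3.7) at order $x^{2N-1}$ then has the form

$$
B\psi_N'-B'\psi_N=P_N+f_N(y),
$$

with $f_N$ known, smooth and even.

For any smooth even $g$, the equation $B\Phi'-B'\Phi=g$ has exactly one smooth even solution. It is $B$ times the odd antiderivative of $g/B^2$, and it is unique because the homogeneous solution $B$ is odd. For $g=1$ this solution is $\Phi=-(1-y^2/\delta^2+\dots)/j$. Hence $\psi_N=P_N\Phi+\text{known terms}$.

Eq. (3.5) at order $x^{2N}$ reads

$$
Bv_N=\eta\psi_N''-v_0\psi_N'-2Nu_0\psi_N+\text{known terms}.
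$$

The right side is even, so $v_N$ is smooth and odd exactly when the right side vanishes at $y=0$. The coefficient of $P_N$ in this condition is

$$
\eta\Phi''(0)-2N\kappa\Phi(0)=2(N+1)\kappa/j\ne0 .
$$

This fixes $P_N$, and with it $\psi_N$ and $v_N$.

The same formulas show inductively that $u_{N-1}$ decays exponentially, and that $f_N$, $\psi_N'$ and $v_N$ approach constants exponentially. The limit $y\to\infty$ of (3.7) is then the equilibrium condition. ∎

By varying $\delta$ at fixed profile shape, one realizes every $L$ for which (3.23) or (3.24) gives $\kappa^2>0$. With Lemma 2, the constant $s_*$ is optimal among formal solutions. We do not claim that the series converge.

### 3.5 Sheets of arbitrary length

For an ultrarelativistic plasma the whole layer can be treated, with no reflection symmetry and with any acceleration of the laboratory along the sheet. The argument combines the standard conformal invariance of a radiation fluid with a transverse stretching of the kind Mangler used for boundary layers [18].

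**Theorem 6.** *Let $w=4p$ and $n\propto p^{3/4}$. Define*

$$
d\hat x=\frac{dx}\alpha,\qquad \hat y=\frac{hy}{\alpha^2},\qquad \hat p=\alpha^4p,\qquad \hat v=\alpha\dot{\hat y},
$$

*and leave $\psi$, $u$ and $E$ unchanged. This is a bijection from solutions of the layer equations in the metric (3.2) to solutions in flat spacetime with*

$$
\hat\eta=\eta\,\frac{h^2}{\alpha^3},\qquad \hat B_\infty=\alpha^2B_\infty . \tag{3.26}
$$

*Proof.* The definitions give

$$
\alpha\dot f=(u\partial_{\hat x}+\hat v\partial_{\hat y})f,\quad \hat B=\alpha^2B,\quad \hat J=\alpha^4J/h,\quad \hat n=\alpha^3n,\quad \hat m=\alpha m .
$$

Multiplying (3.5) by $\alpha$ and (3.6) by $\alpha^4$ gives their flat forms, with resistivity $\hat\eta$. Eq. (3.4) says that the one-form

$$
\alpha hn\,(u\,dy-v\,dx)=\hat n\,(u\,d\hat y-\hat v\,d\hat x)
$$

is closed, which is also its flat form.

By (3.6), $p_y+J\psi_y/h=0$. The $x$ derivatives in $\partial_xp+J\psi_x/h$ may therefore be taken at fixed $\hat y$. The terms of (3.7) become

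$$
\begin{aligned}
n(mu)^{\displaystyle\cdot}&=\alpha^{-5}\,\hat n\,(u\partial_{\hat x}+\hat v\partial_{\hat y})(\hat mu)-wu^2\alpha'/\alpha,\\
\partial_xp+J\psi_x/h&=\alpha^{-5}\big(\partial_{\hat x}\hat p+\hat J\,\partial_{\hat x}\psi\big)-4p\,\alpha'/\alpha,\\
\eta J^2u&=\alpha^{-5}\,\hat\eta\hat J^2u .
\end{aligned}
$$

The total coefficient of $\alpha'/\alpha$ in (3.7) is $w\gamma^2-wu^2-4p=0$. The flat equation follows, and the change of variables is invertible. ∎

Thus the SR model with uniform resistivity carries over to a sheet of any length whenever $h^2/\alpha^3$ is constant along it. Otherwise gravity acts as the resistivity profile (3.26).

### 3.6 Observations

The quantities in Theorem 1 do not depend on an observer. To leading order in $\epsilon$, $j^2$ is $J^\mu J_\mu$ at $X$ and $b_0^2$ is $F^{\mu\nu}F_{\mu\nu}/2$ upstream. The rate $\kappa$ is an eigenvalue of the shear tensor at $X$, and the lengths are proper lengths orthogonal to the laboratory's Killing vector. The curvature terms therefore cannot be removed by the coordinate argument that Ref. [8] applied to Ref. [5]. The kinematic effects seen by a moving observer [8] come in addition to them.

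## 4 Sweet-Parker layer in GR: examples

### 4.1 Metric and rest frames

Consider Kerr spacetime in Boyer-Lindquist coordinates, with $\Delta=r^2-2r+a^2$, $\Sigma=r^2+a^2\cos^2\theta$ and $|a|\le1$. Negative $a$ describes retrograde orbits.

Take a laboratory with Killing vector $\xi=\partial_t+\Omega\partial_\phi$, and put $z=\phi-\Omega t$. Define

$$
\begin{aligned}
\mathcal N&=-g(\xi,\xi)=1-\Omega^2(r^2+a^2)\sin^2\theta-\frac{2r}\Sigma(1-a\Omega\sin^2\theta)^2,\\
\mathcal J&=g(\xi,\partial_\phi)=\sin^2\theta\Big[\Omega(r^2+a^2)-\frac{2ar}\Sigma(1-a\Omega\sin^2\theta)\Big].
\end{aligned}\tag{4.1}
$$

The part of the metric along the Killing directions is

$$
-\mathcal N\Big(dt-\frac{\mathcal J}{\mathcal N}dz\Big)^2+\frac{\Delta\sin^2\theta}{\mathcal N}\,dz^2 .
$$

On a surface of constant $\mathcal J/\mathcal N$, a shift of $t$ by a constant multiple of $z$ brings the induced metric to the form (3.2), with

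$$
\alpha^2\propto\mathcal N,\qquad (\alpha h)^2\propto\Delta\sin^2\theta . \tag{4.2}
$$

On these surfaces the specific angular momentum of the laboratory is constant, and no Coriolis force acts along the sheet.

### 4.2 Keplerian laboratory with vertical current sheet

Let $X$ follow a circular equatorial geodesic of radius $r>1$. Then

$$
\Omega=\frac1{r^{3/2}+a},\qquad N:=r^2-3r+2a\sqrt r>0 .
$$

Take the surface of constant $\mathcal J/\mathcal N$ through $X$. It crosses the equator vertically, with radial inflow, vertical outflow and azimuthal current. Equatorial symmetry makes $\alpha$ and $h$ even.

Put $q=\cos^2\theta$ and

$$
Z=r^2-4a\sqrt r+3a^2,\qquad W=r^2-2a\sqrt r+a^2 .
$$

Differentiating (4.1) at fixed $\Omega$ and using $1-a\Omega=r^{3/2}\Omega$, we find at $X$

$$
\begin{gathered}
\mathcal N=\Omega^2rN,\qquad \partial_r\mathcal N=0,\qquad \partial_q\mathcal N=\Omega^2Z,\\
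\mathcal J=\Omega W,\qquad \partial_r\mathcal J=2\Omega\Big(r+\frac a{\sqrt r}\Big),\qquad \partial_q\mathcal J=-\Omega\Big(W+\frac{2a^2}r-\frac{2a^3}{r^{3/2}}\Big).
\end{gathered}
$$

Direct expansion verifies the identity

$$
N\big(rW+2a^2-2a^3/\sqrt r\big)+WZ=\Delta(r^3-a^2).
$$

With it, the condition $d(\mathcal J/\mathcal N)=0$ gives the shape of the sheet:

$$
\frac{dr}{dq}=\frac{\Delta\,(r-a/\sqrt r)}{2N}.
$$

Along the sheet $x^2=r^2q+O(q^2)$. Also $\alpha^2=1+\mathcal Ex^2+\dots$ and $(\alpha h)^2=1+(\mathcal E-K)x^2+\dots$. Eq. (4.2) therefore gives

$$
\mathcal E=\frac{r^2-4a\sqrt r+3a^2}{r^3N},\qquad \mathcal E-K=\frac{2r^{3/2}-a(3r-1)}{r^{5/2}N}. \tag{4.3}
$$

The first expression is the known vertical tidal component for circular orbits [19].

Both quantities are positive for every spin and every such orbit, because

$$
Z=N+3(\sqrt r-a)^2,\qquad 2r^{3/2}-a(3r-1)\ge(\sqrt r-1)^2(2\sqrt r+1).
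$$

Corollary 3 thus applies. A steady isothermal sheet with regular inflow must satisfy, at every magnetization and resistivity,

$$
\Lambda<2.33\,\frac{c_s}{\sqrt{1+c_s^2}}\left[\frac{r^3\,(r^2-3r+2a\sqrt r)}{r^2-4a\sqrt r+3a^2}\right]^{1/2}. \tag{4.4}
$$

At fixed $r$ and $a$ the right side tends to zero with $c_s$. For $a=0$, $r=6$ and $c_s=10^{-2}$ it is about $0.24\,r_g$. For a cold plasma there is consequently a range $H\ll\Lambda\ll r_g$ in which Ref. [8] predicts the flat relations (2.2), but no steady isothermal symmetric layer with regular inflow exists.

For $a=0$, Eq. (4.3) gives $\mathcal E=-K=1/[r^2(r-3)]$. Take a smooth isothermal layer with the Harris profile and $\zeta=0$. Eqs. (3.13) and (3.23) then give

$$
\frac{R}{R_{\rm flat}}=\left[1-\Big(1+\frac1{4c_s^2}\Big)\frac{L^2}{r^2(r-3)}\right]^{1/4}, \tag{4.5}
$$

where $R_{\rm flat}$ is the flat-spacetime rate for the same plasma, profile and $L$. For $c_s\ll1$ the rate falls to zero at $L\simeq2H$.

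For uniform $n$ and $w$, Eq. (3.24) replaces the coefficient $1+1/(4c_s^2)$ by $3/4$. The correction is then small for $L\ll r_g$, except near the photon orbit. This is the case in which the conclusion of Ref. [8] holds.

### 4.3 Static laboratory with radial current sheet

Consider a sheet lying in the equatorial plane of Schwarzschild spacetime, with radial outflow and azimuthal current. Here $\alpha^2=1-2/r$ and $h=r$. For an ultrarelativistic plasma, Theorem 6 identifies this layer, whatever its length, with a flat one in which

$$
\hat x=r+2\ln\Big(\frac r2-1\Big),\qquad \hat\eta=\frac{\eta\,r^2}{(1-2/r)^{3/2}},\qquad \hat B_\infty=\Big(1-\frac2r\Big)B_\infty . \tag{4.6}
$$

The equivalent resistivity has its minimum at $r=7/2$ and diverges at the horizon.

## 5 Summary

We have derived the layer equations for a Sweet-Parker sheet in curved spacetime and obtained from them the exact law (3.11)–(3.13). Curvature acts on the dissipation layer itself. Besides terms of relative size $\mathcal EL^2$ and $KL^2$, there is a buoyancy term $D\mathcal EL^2$, which equals $L^2/(2H^2)$ in an isothermal plasma. The condition for neglecting gravity is then $L\ll H$, which for a cold plasma is much stronger than $L\ll r_g$.

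Around a Kerr black hole, the tidal field forbids steady isothermal vertical sheets with regular inflow whose half-length exceeds $2.33H$. For an ultrarelativistic plasma, all gravitational effects on a layer of any length are contained in the resistivity $\eta h^2/\alpha^3$ and the redshifted field $\alpha^2B_\infty$.

These results have definite limits. The layer equations are the leading order of an expansion in $\delta/L$. They omit guide fields and Coriolis forces along the sheet. We have proved necessary conditions and formal solvability, but not the existence of global solutions. The factor $s$ is bounded under the hypothesis (3.19), and its actual value depends on the global solution, as it does in flat spacetime. Finally, the length bound concerns steady laminar layers. It does not exclude unsteady reconnection, such as that mediated by plasmoids [20].

## References

[1] L. Comisso and F. A. Asenjo, Phys. Rev. D **103**, 023014 (2021).

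[2] P. A. Sweet, in *Electromagnetic Phenomena in Cosmical Physics*, ed. B. Lehnert (Cambridge University Press, 1958), p. 123.

[3] E. N. Parker, J. Geophys. Res. **62**, 509 (1957).

[4] Y. E. Lyubarsky, Mon. Not. R. Astron. Soc. **358**, 113 (2005).

[5] F. A. Asenjo and L. Comisso, Phys. Rev. Lett. **118**, 055101 (2017).

[6] L. Comisso and F. A. Asenjo, "Collisionless magnetic reconnection in curved spacetime and the effect of black hole rotation," arXiv:1801.06174.

[7] Z.-Y. Fan et al., "Fast magnetic reconnection in Kerr spacetime," arXiv:2409.05434.

[8] Y. Shen, "How to describe the Sweet-Parker model in general relativity," arXiv:2409.16596.

[9] J. Willard and Y.-H. Liu, "General relativistic and non-inertial effects on magnetic reconnection rates," arXiv:2611.14740.

[10] E. R. Priest and S. W. H. Cowley, J. Plasma Phys. **14**, 271 (1975).

[11] D. Biskamp, Phys. Fluids **29**, 1520 (1986).

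[12] D. A. Uzdensky and R. M. Kulsrud, Phys. Plasmas **5**, 3249 (1998).

[13] D. A. Uzdensky and R. M. Kulsrud, "2D numerical simulation of the resistive reconnection layer," arXiv:physics/9907021.

[14] L. M. Malyshkin, T. Linde and R. M. Kulsrud, "Magnetic reconnection with anomalous resistivity in two-and-a-half dimensions I: Quasi-stationary case," arXiv:astro-ph/0508094.

[15] B. U. Ö. Sonnerup and E. R. Priest, J. Plasma Phys. **14**, 283 (1975).

[16] S. I. Vainshtein et al., "Strongly compressible current sheets under gravitation," arXiv:0804.3789.

[17] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1965), Sect. 7.1.

[18] W. Mangler, Z. Angew. Math. Mech. **28**, 97 (1948).

[19] J.-A. Marck, Proc. R. Soc. Lond. A **385**, 431 (1983).

[20] N. F. Loureiro, A. A. Schekochihin and S. C. Cowley, Phys. Plasmas **14**, 100703 (2007).
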